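\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newtheorem{DEF}{Definition}[section]
\newtheorem{TM}[DEF]{Theorem}
\newtheorem{PROP}[DEF]{Proposition}
\newtheorem{LM}[DEF]{Lemma}
\newtheorem{COR}[DEF]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[DEF]{Remark}
\numberwithin{equation}{section}

\title{The optimal constant in the Harnack inequality\\ for subordinate random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the subordinate random walk on $\Z^d$ given by an arbitrary Bernstein function $\phi$. Up to factors depending only on $\phi$ and $d$, we find the best constant in the scale invariant Harnack inequality for every pair of points of a ball, however close to the boundary, whenever that inequality holds. We also decide when it holds. The best constant for concentric balls with ratio of radii $a$ is at least of order $(1-a)^{-d}$, and it has this order if and only if $\phi$ satisfies the lower scaling condition at zero.
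\end{abstract}

\section{Introduction}
\noindent
Fix $d\ge1$ and a Bernstein function
\[
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt),\qquad \phi(1)=1,
\]
where $b\ge0$ and $\int(1\wedge t)\,\mu(dt)<\infty$. The numbers $c_m^\phi=b\mathbf 1_{\{m=1\}}+\frac1{m!}\int t^me^{-t}\mu(dt)$, $m\ge1$, add up to one. Let $T$ be the random walk started at $0$ with these step probabilities, and let $Z$ be an independent simple symmetric random walk in $\Z^d$. The process $X_m:=Z_{T_m}$ is the subordinate random walk of \cite{BS12}. We write $P$ for its transition operator and put $A:=P-I$, $B(x,r):=\{y\in\Z^d:|y-x|<r\}$ and $B_r:=B(0,r)$.

\begin{DEF}
A function $f:\Z^d\to[0,\infty)$ is harmonic (subharmonic, superharmonic) in $D\subset\Z^d$ if $Pf<\infty$ and $Af=0$ ($Af\ge0$, $Af\le0$) in $D$. For $x_1,x_2\in B_n$, let $H_n(x_1,x_2)$ be the least $C$ such that $f(x_1)\le Cf(x_2)$ for all $f$ harmonic in $B_n$. For $0<a<1$, let
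\[
c_a:=\sup\{H_n(x_1,x_2):n\in\mathbb N,\ x_1,x_2\in B_{an}\}.
\]
\end{DEF}

Mimica and \v{S}ebek \cite{MS19} proved the scale invariant Harnack inequality $c_a<\infty$ for complete Bernstein functions with $b=0$ that satisfy, for some $a_1,\gamma_1>0$, the lower scaling condition
\begin{equation}\label{eq:LS}
\phi(R)/\phi(r)\ge a_1(R/r)^{\gamma_1},\qquad 0<r\le R\le1,
\end{equation}
together with an upper scaling condition if $d\le2$. They pass from one value of $a$ to all others by a Harnack chain, which does not identify the order of $c_a$. We determine this order for every $\phi$. For $r\ge1$ put
\[
h(r):=\phi(r^{-2}),\qquad V(r):=h(r)^{-1/2},\qquad \alpha(r):=\frac{r^{-2}\phi'(r^{-2})}{\phi(r^{-2})},\qquad j(r):=\PP(X_1=\lceil r\rceil e_1),
\]
and let $h=V=1$ on $[0,1]$. The function $\alpha(r)=rV'(r)/V(r)$ is continuous, with values in $(0,1]$. We consider the following condition.

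\medskip
\noindent\textbf{(H)} There are $\eps\in(0,1)$ and $c>0$ such that for all $r\ge1$:
\begin{itemize}
\item[(H1)] if $\alpha(r)\le\eps$, then $j(s+r)\ge c\,j(s)$ for all $s\ge r$;
\item[(H2)] if $\alpha(r)=\eps$, then $j(r)\ge c\,r^{-d}h(r)$.
\end{itemize}
Under (H), we call a scale $r\ge1$ \emph{flat} if $\alpha(r)\le\eps$, and we define
\[
\Omega(r):=\begin{cases}h(r)/j(r),& r\text{ flat},\\ r^d,&\text{otherwise.}\end{cases}
\]

\begin{TM}[Sharp Harnack inequality]\label{tm:main}
Let $d\ge1$ and let $\phi$ be any Bernstein function as above.
\begin{itemize}
\item[(i)] If (H) holds, then $c_a<\infty$ for every $a\in(0,1)$. Otherwise $c_a=\infty$ for every $a\in(0,1)$.
\item[(ii)] If (H) holds, then for all $n\ge1$ and $x_1,x_2\in B_n$, with $\delta_i:=(n-|x_i|)\vee1$,
\begin{equation}\label{eq:main}
H_n(x_1,x_2)\asymp\frac{V(\delta_1)}{V(\delta_2)}\cdot\frac{\Omega(|x_1-x_2|+\delta_1+\delta_2)}{\Omega(\delta_1)}.
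\end{equation}
The comparison constants depend only on $\phi$, $d$ and the constants in (H).
\end{itemize}
\end{TM}

\begin{COR}\label{cor:main}
Under (H) we have, uniformly in $a\in[1/2,1)$,
\begin{equation}\label{eq:ca}
c_a\asymp\sup_{r\ge1}\frac{\Omega(r/(1-a))}{\Omega(r)}.
\end{equation}
For every $\phi$ we have $c_a\gtrsim(1-a)^{-d}$ in this range. Moreover, $c_a\asymp(1-a)^{-d}$ if and only if \eqref{eq:LS} holds.
\end{COR}

Thus completeness and upper scaling can be removed from the theorem of \cite{MS19}. Lower scaling is exactly the condition for the Harnack constant to have the same order as for Brownian motion. Without it, logarithmic corrections and all exponents larger than $d$ occur (Remark \ref{rem:ex}). When (H) fails, we do not determine how fast the constants grow with $n$.

On the lattice, Cygan and \v{S}ebek \cite{CS} proved a parabolic Harnack inequality for complete Bernstein functions under two scaling conditions; see \cite{GT} for subordinate chains on more general spaces. In $\mathbb R^d$, the Harnack inequality was proved under lower scaling by Grzywny \cite{Gr14}, and for a class containing the geometric stable processes by Kim and Mimica \cite{KM12}. Counterexamples are given in \cite{GK18,MM,Ma25}. The work closest to part (i) is that of Malmquist \cite{Ma25}. For isotropic unimodal processes with a doubling jump kernel, he shows that it suffices to have at each scale either the analogue of $\alpha(r)\ge\eps$ or the analogue of the inequality in Lemma \ref{lm:H}(c). Our main contribution is part (ii). For isotropic stable processes its analogue follows from Riesz's formula for the Poisson kernel, and related boundary estimates for other processes in $\mathbb R^d$ are in \cite{KSV12,GR12,KM14,BGR15}. We know of no earlier result of this kind for subordinate random walks.

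We use several ideas from these papers. Lemma \ref{lm:MV} is a lattice version of the supremum estimates of \cite{BKK15,GK18}. The splitting of the jump kernel in Section \ref{sec:3} is of the small/flat Meyer type, as in \cite{Ma25}. The use of the ladder height renewal function at the boundary comes from \cite{KSV12,BGR15}. The barriers in those papers rely on rotation invariance and on bounds for the derivative of the renewal function. Here we compare the ball with a half-space instead.

Section \ref{sec:2} collects properties of the steps of $X$. Section \ref{sec:3} contains estimates valid for every $\phi$, and Section \ref{sec:4} proves part (i). In Section \ref{sec:5} we estimate the exit time from a ball up to the boundary. Part (ii) and the corollary are proved in Section \ref{sec:6}.

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the points, radii and functions involved, and $f\asymp g$ if $f\lesssim g\lesssim f$. Radii are real numbers, $|x|_1$ and $|x|_\infty$ are the usual norms, and $N:=d+3$. We put $\hat x:=x/|x|$, with $\hat0:=e_1$. Since $\phi$ is increasing and concave, $h(r)/4\le h(2r)\le h(r)$. We use this without comment.

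\section{Preliminaries}\label{sec:2}

\subsection{Continuous time simple random walk}
\noindent
The transition probabilities of the rate one simple random walk are $q_t(x)=\prod_i\psi_{t/d}(x_i)$, where $\psi_t(k)=e^{-t}I_k(t)$ and $I_k$ is the modified Bessel function. The sequence $\psi_t$ is even and log-concave, as it is the law of a difference of two Poisson variables. It satisfies $\psi_t(k-1)-\psi_t(k+1)=\frac{2k}t\psi_t(k)$. For $k\ge0$ the ratio $\psi_t(k+1)/\psi_t(k)$ increases in $t$, because it is the logarithmic derivative of the log-convex function $t^{-k}I_k(t)=\mathrm{const}\cdot\int_{-1}^1e^{tu}(1-u^2)^{k-1/2}du$.

We use the standard estimates
\begin{equation}\label{eq:q0}
q_t(x)\lesssim t^{-d/2},\qquad\sum_x|x|^2q_t(x)=t,\qquad\sum_x\Big(1\wedge\frac{|x|^2}{r^2}\Big)q_t(x)\asymp1\wedge\frac t{r^2}\quad(r\ge1).
\end{equation}
We also use the standard lower bound for the walk killed outside a ball (see \cite{Ba17}): for $R,L\ge1$,
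\begin{equation}\label{eq:killed}
q_t^{B(x,2R)}(y,y')\ge c(L)R^{-d},\qquad y,y'\in B(x,R),\quad R^2/L\le t\le LR^2.
\end{equation}

Let $\W$ be the group of signed permutations of coordinates, and let $C(x)$ be the convex hull of the orbit $\W x$. It contains the points $\pm|x|_\infty e_i$, and hence the closed Euclidean ball of radius $|x|/d$ about $0$. In particular,
\begin{equation}\label{eq:orbit}
\text{for every unit vector }\xi\text{ there is }x'\in\W x\text{ with }\xi\cdot x'\ge|x|/d.
\end{equation}
Interpolating $-\log\psi_t$ linearly, we see that $-\log q_t$ extends to a convex $\W$-invariant function. Therefore
\begin{equation}\label{eq:mono}
q_t(y)\ge q_t(x),\qquad y\in C(x)\cap\Z^d.
\end{equation}
Summing \eqref{eq:mono} over $y$ with weights $1$ and $|y|^2$ gives the first bound below. The second follows from it, since the recurrence for $\psi_t$ gives $0\le q_t(x')-q_t(x)\le2d|x|t^{-1}q_t(x)$ for neighbours $x,x'$ with $|x|>|x'|$:
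\begin{equation}\label{eq:q1}
q_t(x)\lesssim|x|^{-d}\Big(1\wedge\frac t{|x|^2}\Big),\qquad|q_t(x)-q_t(x')|\lesssim|x|^{-d-1}\qquad(x\ne0,\ |x-x'|=1).
\end{equation}

\subsection{One-step transition probabilities}
\noindent
Put $J(z):=\PP(X_1=z)$ for $z\ne0$, $J(0):=0$, and $J_r^*(z):=\max_{|y|\le r}J(z+y)$. Then
\[
Af(x)=\sum_zJ(z)(f(x+z)-f(x)),\qquad J(z)=\frac b{2d}\mathbf 1_{\{|z|=1\}}+\int q_t(z)\,\mu(dt)\quad(z\ne0).
\]

\begin{LM}\label{lm:J}
\begin{itemize}
\item[(a)] If $0\ne y\in C(x)\cap\Z^d$, then $J(y)\ge J(x)$. In particular, away from the origin $J$ is non-increasing in each $|x_i|$, and $j(|x|_1)\le J(x)\le j(|x|_\infty)$.
\item[(b)] If $r\ge1$ and $|z|\ge Nr$, then $J_r^*(z)\lesssim r^{-d}\sum_{|y|<Nr}J(z+y)$.
\item[(c)] If $x\ne0$, $x_i\ge0$ and $k\in\mathbb N$, then $J(x+ke_i)\,j(|x|_\infty)\ge J(x)\,j(|x|_\infty+k)$.
\end{itemize}
\end{LM}
\begin{proof}
The drift term of $J$ is the limit of $bq_t/t$ as $t\to0$, so we may assume $b=0$. Then (a) follows from \eqref{eq:mono}.

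For (b), let $z'$ attain the maximum in $J^*_r(z)$. By convexity, $C(z')$ contains the ball of radius $r$ centred at $z'-dr\hat z'$. This ball lies within distance $(d+2)r$ of $z$ and contains at least $cr^d$ lattice points if $r\ge\sqrt d$. Now apply (a). For smaller $r$, the term $J(z')$ alone suffices.

For (c), assume that all coordinates of $x$ are non-negative and that $x_1=|x|_\infty$. The functions $F(t)=q_t(x)/q_t(x_1e_1)$ and $F'(t)=\psi_{t/d}(x_1+k)/\psi_{t/d}(x_1)$ are non-decreasing. By log-concavity, $q_t(x+ke_i)\ge q_t(x)F'(t)$. The claim follows from Chebyshev's inequality $\int FF'\cdot\int1\ge\int F\cdot\int F'$ for the measure $q_t(x_1e_1)\mu(dt)$.
\end{proof}

Integrating \eqref{eq:q0} and \eqref{eq:q1} against $\mu$ gives, for $r\ge1$,
\begin{equation}\label{eq:h}
\sum_z\Big(1\wedge\frac{|z|^2}{r^2}\Big)J(z)\asymp h(r),\qquad J(z)\lesssim|z|^{-d}h(|z|).
\end{equation}
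Let $K(r):=r^{-2}\sum_{|z|_\infty\le r}|z|^2J(z)$. Then $K\lesssim h$, and for all $r,L\ge1$,
\begin{equation}\label{eq:K}
r^dj(r)\lesssim K(r)\lesssim(e^L\alpha(r)+L^{-1/2})\,h(r),\qquad K(Lr)\lesssim L^dK(r).
\end{equation}
The first and last bounds follow from Lemma \ref{lm:J}(a). For the middle one, \eqref{eq:q0} gives $K(r)\lesssim br^{-2}+\int\min\{t/r^2,(r^2/t)^{d/2}\}\mu(dt)$. Split this integral at $Lr^2$ and use $\alpha(r)h(r)=br^{-2}+\int(t/r^2)e^{-t/r^2}\mu(dt)$.

\subsection{Exit times}
\noindent
Let $\tau_D:=\inf\{m\ge0:X_m\notin D\}$ and $G_D(x,y):=\E_x\sum_{m<\tau_D}\mathbf 1_{\{X_m=y\}}$. The function $G_D$ is symmetric. If $D$ is finite and $f$ is harmonic in $D$, then
\begin{equation}\label{eq:IW}
f(x)=\E_xf(X_{\tau_D})=\sum_{y\in D}G_D(x,y)\sum_{z\notin D}J(z-y)f(z),\qquad x\in D.
\end{equation}
The corresponding inequalities hold for sub- and superharmonic functions. For finite $D$ and $r\ge1$,
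\begin{equation}\label{eq:Pruitt}
\E_x\tau_{B(x,r)}\asymp1/h(r),\qquad\PP_x(X_{\tau_D}\notin B(x,r))\lesssim h(r)\,\E_x\tau_D.
\end{equation}
In view of \eqref{eq:h}, the first relation is Pruitt's estimate \cite{Pr81}. The second is Dynkin's formula for $g(y)=1-e^{-|y-x|^2/r^2}$, since $|Ag|\lesssim h(r)$.

For $m=\lceil2\E\tau_{B_{2dr}}\rceil$, Markov's and L\'evy's inequalities give $\PP(|X_m|\ge2dr)\ge1/4$. So by \eqref{eq:orbit}, for each $r\ge1$ there is $m\lesssim1/h(r)$ such that
\begin{equation}\label{eq:side}
\PP(\xi\cdot X_m>r)\gtrsim1\qquad\text{for all unit vectors }\xi.
\end{equation}

Finally, $f(x)\ge J(e_1)f(x')$ if $f$ is superharmonic at $x$ and $|x-x'|=1$, and $J(e_1)>0$. Hence the Harnack inequality is trivial in balls of bounded radius. For the same reason, moving a point towards the centre of a ball by a bounded number of steps changes a harmonic function only by a bounded factor. By Harnack chains, if $c_a$ is finite for one $a$, then it is finite for all $a$.

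\section{Mean value and Green function estimates}\label{sec:3}
\noindent
In this section $\phi$ is arbitrary and $r\ge1$. Let $S$ be the subordinator with Laplace exponent $\phi$, and let $\cU$ be its potential measure, so that $\int e^{-\lambda t}\cU(dt)=1/\phi(\lambda)$. Put
\[
\cM_rf(x):=r^{-d}\sum_{|z|<Nr}f(x+z)+\frac1{h(r)}\sum_{|z|\ge Nr}J_r^*(z)f(x+z).
\]

\begin{LM}\label{lm:MV}
If $f$ is subharmonic in $B(x,r)$, then $f(x)\lesssim\cM_rf(x)$.
\end{LM}
\begin{proof}
We may assume that $x=0$ and that $r$ is large. Let $\zeta:=\inf\{s:S_s>r^2\}$ and $w:=\E\int_0^\zeta q_{S_s}\,ds$. Then $\sum_yw(y)=\E\zeta=\cU[0,r^2]\le e/h(r)$. We have $Aq_t=b\,\partial_tq_t+\int(q_{t+s}-q_t)\mu(ds)$, so Dynkin's formula for $S$ gives
\[
Aw=\E q_{S_\zeta}-\mathbf 1_{\{0\}}.
\]
Here $\E q_{S_\zeta}\lesssim r^{-d}$ because $S_\zeta\ge r^2$.

Take a smooth cut-off $0\le\chi\le1$, equal to $1$ for $|y|\le r/2$ and to $0$ for $|y|\ge r$, whose derivatives of order $k=1,2$ are $O(r^{-k})$. Put $\nu:=A(\chi w)+\mathbf 1_{\{0\}}$. By symmetry of $A$,
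\[
\sum_y\nu(y)f(y)-f(0)=\sum_y\chi(y)w(y)Af(y)\ge0.
\]
It remains to bound $\nu$ from above. For $|y|\ge Nr$ we have $\nu(y)=\sum_zJ(y-z)\chi(z)w(z)\lesssim J_r^*(y)/h(r)$. For all $y$,
\[
\nu(y)=\chi(y)\E q_{S_\zeta}(y)+\sum_zJ(z)(\chi(y+z)-\chi(y))w(y+z).
\]
If $|y|\le r/2$, the sum is non-positive. Let $|y|>r/2$. The terms with $|z|>r/4$ contribute at most $Cr^{-d}$, by \eqref{eq:h} and the bound on $\sum w$. For $|z|\le r/4$, \eqref{eq:q1} gives $w(y)\lesssim r^{-d}/h(r)$ and $|w(y+z)-w(y)|\lesssim|z|r^{-d-1}/h(r)$. Write $w(y+z)=w(y)+(w(y+z)-w(y))$ and use the symmetry of $J$. These terms then contribute at most $Cr^{-d}h(r)^{-1}\sum_{|z|\le r}J(z)|z|^2r^{-2}\lesssim r^{-d}$. Thus $\nu\lesssim r^{-d}$ everywhere.
\end{proof}

Define $J_r(z):=J(z)\wedge j(r)$ for $z\ne0$, $J_r(0):=j(r)$, and $\Lambda_r:=\sum_zJ_r(z)$. By Lemma \ref{lm:J}(a), $J_r(z)=J(z)$ when $|z|_\infty\ge r$. So \eqref{eq:h} gives
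\begin{equation}\label{eq:Lambda}
\Lambda_r\lesssim h(r)\lesssim\Lambda_r+K(r).
\end{equation}

\begin{LM}\label{lm:split}
\begin{itemize}
\item[(a)] If $f$ is subharmonic in $B(x,r)$, then
\[
\Lambda_rf(x)\le\max_{B(x,r)}J_r*f+K(r)\max_{B(x,Nr)}f.
\]
\item[(b)] If $f$ is superharmonic in a finite set $D\ni x$, then
\[
f(x)\ge\frac{\E_x\tau_D}{1+\Lambda_r\max_y\E_y\tau_D}\,\min_DJ_r*f.
\]
\end{itemize}
\end{LM}
\begin{proof}
We may assume $\Lambda_r>0$. Let $A'$ be defined like $A$, with the kernel $J-J_r$ on $\Z^d\setminus\{0\}$. This kernel is non-negative, symmetric and supported in $\{|z|_\infty<r\}$. We have $(\Lambda_r-A')f=J_r*f-Af$, and $\Lambda_r-A'$ satisfies the maximum principle on finite sets.

For (a), call the two maxima $m_1$ and $m_2$, and put $g(y):=m_1/\Lambda_r+m_2(|y-x|^2/r^2+K(r)/\Lambda_r)$. Then $(\Lambda_r-A')g\ge m_1\ge(\Lambda_r-A')f$ in $B(x,r)$, and $g\ge f$ on $B(x,Nr)\setminus B(x,r)$. Hence $f(x)\le g(x)$.

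For (b), the function $g(y):=\E_y\tau_D$ vanishes off $D$. In $D$ it satisfies $(\Lambda_r-A')g=1+J_r*g\le1+\Lambda_r\max g$, while $(\Lambda_r-A')f\ge J_r*f$. Now apply the maximum principle.
\end{proof}

\begin{LM}\label{lm:Green}
\begin{itemize}
\item[(a)] If $k=|x-y|\ge1$, then $G_{B(x,2k)}(x,y)\gtrsim j(2dk)/h(k)^2$.
\item[(b)] If $\alpha(r)\ge\eps>0$ and $r\le R\le Lr$, then $G_{B(x,2R)}(y,y')\ge c(\eps,L)\,r^{-d}/h(r)$ for all $y,y'\in B(x,R)$.
\end{itemize}
\end{LM}
\begin{proof}
(a) Let $D=B(x,k/2)$ and $D'=B(y,k/2)$. By the strong Markov property, the Green function is at least $\sum_{z\in D,\,z'\in D'}G_D(x,z)J(z'-z)G_{D'}(y,z')$. Apply Lemma \ref{lm:J}(a) and \eqref{eq:Pruitt}.

(b) The continuous time simple random walk, time-changed by $S$, is the rate one continuous time version of $X$. Killing before subordination only decreases the Green function (compare \cite{SV03}). So $G_D\ge\int q_t^D\,\cU(dt)$. With $\lambda=r^{-2}$,
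\[
\int\lambda te^{-\lambda t}\,\cU(dt)=\frac{\lambda\phi'(\lambda)}{\phi(\lambda)^2}\ge\frac\eps{h(r)},\qquad\int e^{-\lambda t/2}\,\cU(dt)\le\frac2{h(r)}.
\]
The function $ue^{-u/2}$ tends to zero at $0$ and at $\infty$. Hence $\cU[r^2/L',L'r^2]\ge\eps/(2h(r))$ for some $L'=L'(\eps)$. Now use \eqref{eq:killed}.
\end{proof}

\section{Criterion for the Harnack inequality}\label{sec:4}

\begin{PROP}\label{prop:nec}
If $c_a<\infty$ for some $a$, then (H) holds for every sufficiently small $\eps$.
\end{PROP}
\begin{proof}
Put $\eta(r):=K(r)/h(r)$ and $L:=4N$. Let $\alpha(r)\le\eps$. If $\eps$ is small, then $r$ is large, and by \eqref{eq:K} the function $\eta$ is as small as we wish on $[r,8Lr]$. By \eqref{eq:Lambda}, $\Lambda_R\asymp h(R)$ on this interval. Since $j(r)=j(\lceil r\rceil)$, it is enough to prove the two bounds with $r$ replaced by $\lceil r\rceil$ and with integer $s$. Unless indicated, the constants below do not depend on $\eps$.

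Let $R\in[r,8Lr]$ be an integer, $g:=G_{B_{8NR}}(\cdot,0)$ and $x:=2NRe_1$. Then $g$ is harmonic in $B(x,2NR)$, and $J_R*g\le j(R)\sum_yg(y)\lesssim j(R)/h(R)$. Lemma \ref{lm:split}(a) and the Harnack inequality give $g(x)\lesssim j(R)/h(R)^2+\eta(R)g(x)$. Hence
\begin{equation}\label{eq:gx}
g(x)\lesssim j(R)/h(R)^2.
\end{equation}
If $\alpha(r)=\eps$ and $R=\lceil r\rceil$, then $g(x)\ge c(\eps)r^{-d}/h(r)$ by Lemma \ref{lm:Green}(b). This proves (H2).

Let $k=\lfloor R/4d\rfloor$. A Harnack chain along the axis gives $g(ke_1)\lesssim g(x)$, and Lemma \ref{lm:Green}(a) gives $g(ke_1)\gtrsim j(R/2)/h(R)^2$. So $j(R/2)\lesssim j(R)$ by \eqref{eq:gx}. From now on we write $r$ for $\lceil r\rceil$. Iterating the last bound, we find $Q$ such that
\begin{equation}\label{eq:base}
j(s)\le Qj(s+r),\qquad r\le s\le Lr.
\end{equation}

Let $s>Lr$ be an integer. Put $z:=(s+2r)e_1$, $B:=B_{Lr}$ and $f(y):=\PP_y(X_{\tau_B}=z)$. By \eqref{eq:IW}, \eqref{eq:Pruitt} and Lemma \ref{lm:J}(a),
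\[
\max_Bf\lesssim\frac{j(s-(L-2)r)}{h(r)},\qquad f((d+2)re_1)\gtrsim\frac{j(s)}{h(r)}.
\]
For the second bound we stop the walk when it leaves $B((d+2)re_1,r)$. On $B_r$ we have $J_r*f\le j(s+r)+Cr^dj(r)\max_Bf$. So Lemma \ref{lm:split}(a) and \eqref{eq:K} give $h(r)f(0)\lesssim j(s+r)+K(r)\max_Bf$. Since $f((d+2)re_1)\lesssim f(0)$, there is $C_1$ such that
\begin{equation}\label{eq:rec}
j(s)\le C_1j(s+r)+C_1\eta(r)\,j(s-(L-2)r).
\end{equation}

Increase $Q$ so that $Q\ge2C_1$, and take $\eps$ so small that $C_1\eta(r)Q^{L-2}\le1/2$. Suppose that $j(s')\le Qj(s'+r)$ for all integers $s'\in[r,s)$. Then $j(s-(L-2)r)\le Q^{L-2}j(s)$, and \eqref{eq:rec} gives $j(s)\le Qj(s+r)$. Starting from \eqref{eq:base}, we obtain (H1) by induction.
\end{proof}

\emph{In the rest of Section \ref{sec:4}, in Section \ref{sec:5}, and in Section \ref{sec:6} up to the end of the proof of Theorem \ref{tm:main}, we assume (H).}

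\begin{LM}\label{lm:H}
There are $\gamma,\theta_0>0$ such that the following statements hold.
\begin{itemize}
\item[(a)] $\Omega(r)\gtrsim r^d$, and $\Omega(r)\asymp\Omega(r')$ for $1\le r\le r'\le2r$.
\item[(b)] If $r$ is flat, then $J_r(z+y)\asymp J_r(z)$ for all $z$ and all $|y|\le r$.
\item[(c)] If $r$ is flat and $\kappa:=r^d/\Omega(r)$, then $K(r)\lesssim\kappa^\gamma h(r)$ and $\Lambda_r\asymp h(r)$.
\item[(d)] If $r$ is flat and $1\le s^d\le\theta_0\Omega(r)$, then $\PP(|X_1|>s)\gtrsim h(r)$. Also, $h(\Omega(r)^{1/d})\asymp h(r)$.
\end{itemize}
\end{LM}
\begin{proof}
(a) The first claim follows from \eqref{eq:h}. The second is trivial if neither scale is flat, and follows from (H1) if both are. Otherwise $\alpha=\eps$ somewhere in $[r,r']$. At that point (H1) and (H2) give $j\gtrsim r^{-d}h(r)$ on all of $[r,r']$.

(b) Let $|z|_\infty\ge r$. By Lemma \ref{lm:J}(c) and (H1), increasing every $|z_i|$ by $\lceil r\rceil$ multiplies $J(z)$ by at least $c^d$. By monotonicity, $J_r(z+y)\ge c^dJ_r(z)$. If $|z|_\infty<r$, then $J_r(z+y)\ge j(2dr)\gtrsim j(r)\ge J_r(z)$. The reverse inequality follows by symmetry.

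(c) Let $r_0\ge1$ be minimal such that all scales in $[r_0,r]$ are flat. Either $r_0=1$ or $\alpha(r_0)=\eps$, and in both cases $j(r_0)\gtrsim r_0^{-d}h(r_0)$. By (H1) there is $p\ge1$ such that $j(s)\lesssim(r/s)^pj(r)$ for $s\in[r_0,r]$. Also $h(s)\le(r/s)^{2\eps}h(r)$ for these $s$. Hence
\[
K(r)\lesssim(s/r)^2K(s)+r^dj(s)\lesssim\big((s/r)^{2-2\eps}+(r/s)^p\kappa\big)h(r).
\]
We may assume $\kappa<1$. If $s:=r\kappa^{1/(2p)}\ge r_0$, this gives the claim with $\gamma=\min\{1/2,(1-\eps)/p\}$. Otherwise $\kappa\gtrsim(r_0/r)^pr^dj(r_0)/h(r)\gtrsim\kappa^{1/2}$. Then $\kappa\gtrsim1$, and $K\lesssim h$ suffices.

If $\kappa$ is small, then $\Lambda_r\asymp h(r)$ by \eqref{eq:Lambda}. Otherwise we use $\Lambda_r\gtrsim r^dj(r)=\kappa h(r)$.

(d) We have $h(r)\lesssim\Lambda_r\le Cs^dj(r)+\PP(|X_1|>s)$, and $s^dj(r)\le\theta_0h(r)$. This gives the first claim for small $\theta_0$. The second follows from the first, (a) and \eqref{eq:h}. It is trivial if $\theta_0\Omega(r)<1$.
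\end{proof}

\begin{PROP}\label{prop:flat}
There is $M\ge N$ such that the following holds for every flat $r$. If $f$ is subharmonic in $B(x,Mr)$, then $f(x)\lesssim J_r*f(x)/h(r)$. If $f$ is superharmonic in $B(x,r)$, then $f(x)\gtrsim J_r*f(x)/h(r)$.
\end{PROP}
\begin{proof}
Let $k:=\lceil1/\gamma\rceil$, $M:=(k+1)N$ and $F:=J_r*f(x)/h(r)$. By Lemma \ref{lm:H}(b), $J_r*f\asymp h(r)F$ on $B(x,Mr)$. The second claim now follows from Lemma \ref{lm:split}(b).

For the first, let $m_i:=\max\{f(y):|y-x|\le iNr\}$. Lemmas \ref{lm:split}(a) and \ref{lm:H}(c) give $m_i\lesssim F+\kappa^\gamma m_{i+1}$ for $i<k$. By Lemma \ref{lm:H}(b), $r^{-d}\lesssim J_r(z)/(\kappa h(r))$ for $|z|<Nr$, and $J_r^*(z)\lesssim J_r(z)$ for $|z|\ge Nr$. So Lemma \ref{lm:MV} gives $m_k\lesssim F/\kappa$. As $\kappa\lesssim1$, we get $m_0\lesssim F+\kappa^{k\gamma-1}F\lesssim F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(i)]
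Necessity is Proposition \ref{prop:nec}. For sufficiency it is enough to show that, for $r\ge1$, a function $f$ harmonic in $B(x,8Mr)$ has comparable values on $B(x,r)$. For flat $r$ this follows from Proposition \ref{prop:flat} and Lemma \ref{lm:H}(b).

Let $\alpha(r)>\eps$. Put $R:=(N+2)r$, $B:=B(x,2R)$, $B':=B(x,4R)$ and $m:=\min_{B(x,r)}f$. Let $\sigma$ be the hitting time of $B$. The function $y\mapsto\E_y[f(X_\sigma);\sigma<\tau_{B'}]$ is superharmonic in $B'$, harmonic in $B'\setminus B$, zero off $B'$ and equal to $f$ on $B$. So it equals $G_{B'}\nu$ for some $\nu\ge0$ supported in $B$. By \eqref{eq:Pruitt} and Lemma \ref{lm:Green}(b),
\[
\sum_Bf\lesssim\frac1{h(r)}\sum_B\nu\lesssim r^dm.
\]
By \eqref{eq:IW} in $B$ and Lemmas \ref{lm:Green}(b) and \ref{lm:J}(b), we have for every $y\in B(x,r)$
\[
m\gtrsim\frac{r^{-d}}{h(r)}\sum_{w\in B(x,R)}\sum_{z\notin B}J(z-w)f(z)\gtrsim\frac1{h(r)}\sum_{z\notin B}J_r^*(z-y)f(z).
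\]
Since $J_r^*(z)\lesssim r^{-d}h(r)$ for $|z|\ge Nr$, these two bounds give $\cM_rf(y)\lesssim m$. Lemma \ref{lm:MV} completes the proof.
\end{proof}

\section{Estimates of the exit time from a ball}\label{sec:5}
\noindent
Let $\HH=\{y\in\Z^d:\xi\cdot y\ge\beta\}$ be a half-space, where $|\xi|=1$. We call $t(y):=\xi\cdot y-\beta$ the depth of $y$. All constants below are independent of $\xi$ and $\beta$.

The walk $Y_m:=\xi\cdot X_m$, started at $0$, is symmetric and non-degenerate. Let $U(t)$ and $\widehat U(t)$ be the expected numbers of its strict and weak ascending ladder heights in $[0,t]$, counting the initial one. We need three classical facts; see \cite[Chapter XII]{Fe71} and \cite{BD94}.
\begin{itemize}
\item $U$ is subadditive, and $U\le\widehat U\le U/\PP(Y_1>0)$. Here $\PP(Y_1>0)\ge J(e_1)$.
\item The function $u(y):=U(t(y))\mathbf 1_\HH(y)$ is harmonic in $\HH$.
\item Splitting the path at the first time of its minimum and using duality gives
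\begin{equation}\label{eq:dual}
\sum_{m\ge0}\PP\Big(\min_{k\le m}Y_k\ge-t,\ Y_m-\min_{k\le m}Y_k\le s\Big)=U(t)\widehat U(s),\qquad s,t\ge0.
\end{equation}
\end{itemize}

\begin{LM}\label{lm:half}
Let $y\in\HH$ and $r\ge1$.
\begin{itemize}
\item[(a)] $u(y)\asymp V(t(y))$ and $\sum_{t(w)\le r}G_\HH(y,w)\lesssim V(t(y))V(r)$.
\item[(b)] If $t(y)\le r$ and $y\in D\subset B(y,r)$, then $\E_y[u(X_{\tau_D});X_{\tau_D}\notin B(y,r)]\lesssim\E_y\tau_D/V(r)$.
\item[(c)] $\E_y\tau_{\HH\cap B(y,r)}\lesssim V(t(y))V(r)$, and the reverse bound holds if $t(y)\le r$.
\end{itemize}
\end{LM}
\begin{proof}
(a) Let $t\ge1$. By \eqref{eq:Pruitt} and \eqref{eq:dual}, $1/h(t)\lesssim\E\tau_{B_t}\le U(t)\widehat U(2t)\lesssim U(t)^2$. On the other hand, \eqref{eq:dual} shows that $U(t)^2$ is at most the expected time spent by $t+Y$ in $[0,2t]$ before it becomes negative. This time is at most $C/h(t)$: by \eqref{eq:side}, from any point of $[0,2t]$ the walk becomes negative within $C/h(t)$ steps with probability bounded below. Thus $U\asymp V$ on $[1,\infty)$. The same holds on $[0,1]$, where $1\le U\le U(1)$. The second claim follows from \eqref{eq:dual}.

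(b) On $B(y,2r)$ we have $u\lesssim V(r)$. By \eqref{eq:Pruitt}, exits into this ball contribute at most $CV(r)h(r)\E_y\tau_D=C\E_y\tau_D/V(r)$. The other exits contribute at most $C\E_y\tau_D\sum_{|z|\ge r}J(z)V(|z|)$. By \eqref{eq:h},
\[
\sum_{|z|\ge r}J(z)V(|z|)\lesssim\sum_{|z|\ge r}\frac{J(z)}{\PP(|X_1|\ge|z|)^{1/2}}\le2\,\PP(|X_1|\ge r)^{1/2}\lesssim\frac1{V(r)}.
\]

(c) The upper bound follows from (a) if $t(y)\le r$, and from \eqref{eq:Pruitt} otherwise. For the lower bound, apply (b) with $D=\HH\cap B(y,r)$. Its left side then equals $u(y)$.
\end{proof}

Recall that $hV=1/V$ is non-increasing. Summing over dyadic shells, we see that if $s\ge1$, $f\ge0$ and $\sum_{B(y,R)}f\le mV(R)$ for all $R\ge s$, then
\begin{equation}\label{eq:dyadic}
\sum_{|z|\ge s}|z|^{-d}h(|z|)f(y+z)\lesssim\frac m{s^dV(s)}.
\end{equation}

\begin{LM}\label{lm:decay}
Let $y\in\HH$ and $r\ge1$. Suppose that $f$ is subharmonic in $B(y,2Mr)$, vanishes on $B(y,r)\setminus\HH$, and satisfies $\sum_{B(y,R)}f\le mV(R)$ for all $R\ge r$. Then $f(y)\lesssim mV(t(y))/\Omega(r)$.
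\end{LM}
\begin{proof}
Stop the walk when it leaves $\HH\cap B(y,r)$. By \eqref{eq:IW}, \eqref{eq:Pruitt} and Lemma \ref{lm:half}(c),
\[
f(y)\lesssim\frac{V(t(y))}{V(r)}\Big(\max_{B(y,Nr)}f+\frac1{h(r)}\sum_{|z|\ge Nr}J_r^*(z)f(y+z)\Big).
\]
We show that the bracket is at most $CmV(r)/\Omega(r)$. If $r$ is not flat, this follows from Lemma \ref{lm:MV}, \eqref{eq:h} and \eqref{eq:dyadic}. If $r$ is flat, the bracket is at most $CJ_r*f(y)/h(r)$, by Proposition \ref{prop:flat} and Lemma \ref{lm:H}(b). Split this convolution at $s:=r\vee\Omega(r)^{1/d}$. By \eqref{eq:dyadic} and Lemma \ref{lm:H}(d),
\[
J_r*f(y)\lesssim j(r)mV(s)+\frac m{s^dV(s)}\asymp\frac{mV(r)h(r)}{\Omega(r)}.\qedhere
\]
\end{proof}

For $x\in B_n$ we write $\delta(x):=(n-|x|)\vee1$.

\begin{PROP}\label{prop:exit}
For $n,r\ge1$ and $x\in B_n$,
\begin{equation}\label{eq:exit}
\E_x\tau_{B_n}\asymp V(\delta(x))V(n),\qquad\sum_{w:\,\delta(w)\le r}G_{B_n}(x,w)\lesssim V(\delta(x))V(r).
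\end{equation}
\end{PROP}
\begin{proof}
The half-space $\{y\cdot\hat x\le n\}$ contains $B_n$. So Lemma \ref{lm:half}(c) gives $\E_x\tau_{B_n\cap B(x,r)}\lesssim V(\delta(x))V(r)$. With $r=2n$, this is the upper bound for $\E_x\tau_{B_n}$.

By \eqref{eq:side}, from any $w$ with $\delta(w)\le r$ the walk leaves $B_n$ within $C/h(r)$ steps with probability bounded below. So the sum in \eqref{eq:exit} is at most $C/h(r)$ for every starting point. Stopping at $\tau_{B_n\cap B(x,r)}$ and using \eqref{eq:Pruitt}, we bound it by $C\E_x\tau_{B_n\cap B(x,r)}$. This proves the second claim.

It remains to prove the lower bound. Let $\theta\le1/8$ be a small constant, fixed below, and let $\delta=\delta(x)$. We may assume that $4M\le\delta\le\theta n$. Indeed, larger $\delta$ are covered by \eqref{eq:Pruitt}, and smaller $\delta$ by moving $x$ a bounded number of steps. Put
\[
\HH:=\{y\cdot\hat x\le n-\delta/2\},\qquad D:=\HH\cap B_n\cap B(x,\theta n),\qquad E:=(\HH\setminus B_n)\cap B(x,\theta n),
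\]
and $\tau:=\tau_D$. Then $t(x)=\delta/2$.

Let $y\in E$. Expanding $|y|^2\ge n^2$ around $x$ gives $(y-x)\cdot\hat x\ge\delta-|y-x|^2/n$. Hence $0\le t(y)\le|y-x|^2/n-\delta/2$. For dyadic $\rho\le\theta n$, put $E_\rho:=\{y\in E:\rho\le|y-x|<2\rho\}$ and $\ell:=4\rho^2/n$. If $E_\rho$ is non-empty, then $\delta/2\le\ell\le\rho/2$, and $t\le\ell$ on $E_\rho$. The set
\[
E'_\rho:=\{y\in\HH:t(y)\le2\ell,\ \rho/2\le|y-x|\le3\rho\}
\]
has at most $C\ell\rho^{d-1}$ points. It contains $\HH\cap B(y,\ell)$ for every $y\in E_\rho$.

At each $y\in E'_\rho$ we apply Lemma \ref{lm:decay} to $f=G_\HH(x,\cdot)$, with $r=\rho/(4M)$. By Lemma \ref{lm:half}(a) we can take $m\asymp V(\delta)$. This gives $G_\HH(x,y)\lesssim V(\delta)V(\ell)\rho^{-d}$. On the other hand, by Lemma \ref{lm:half}(c), the walk started at $y\in E_\rho$ spends expected time at least $cu(y)V(\ell)$ in $E'_\rho$ before leaving $\HH$. The strong Markov property now gives
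\[
V(\ell)\,\E_x[u(X_\tau);X_\tau\in E_\rho]\lesssim\sum_{y\in E'_\rho}G_\HH(x,y)\lesssim V(\delta)V(\ell)\,\frac\ell\rho.
\]
Since $\ell/\rho=4\rho/n$, summation over $\rho$ yields $\E_x[u(X_\tau);X_\tau\in E]\le C\theta u(x)$, with $C$ independent of $\theta$. Fix $\theta$ with $C\theta\le1/2$. As $u(x)=\E_xu(X_\tau)$, Lemma \ref{lm:half}(b) gives
\[
V(\delta)\lesssim\E_x[u(X_\tau);X_\tau\notin B(x,\theta n)]\lesssim\E_x\tau_{B_n}/V(n).\qedhere
\]
\end{proof}

\section{Proof of the sharp Harnack inequality}\label{sec:6}
\noindent
We first compare the value of a harmonic function at any point with its value at the centre.

\begin{PROP}\label{prop:centre}
Let $n\ge1$, let $f$ be harmonic in $B_n$, and let $x\in B_n$ and $\delta=\delta(x)$. Then
\begin{equation}\label{eq:centre}
\frac{V(\delta)}{V(n)}f(0)\lesssim f(x)\lesssim\frac{V(\delta)}{V(n)}\,\frac{\Omega(n)}{\Omega(\delta)}f(0).
\end{equation}
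\end{PROP}
\begin{proof}
Let $\theta\in(0,1)$ be a small constant, restricted in Steps 1 and 4. Put $n_1:=n/(8dM)$ and $n_0:=\theta^{1/\eps}n_1$. By Theorem \ref{tm:main}(i) and the end of Section \ref{sec:2}, we may assume that $2M\le\delta\le n_0$. Put
\[
\nu(y):=\sum_{z\notin B_n}J(z-y)f(z),\qquad\Sigma:=\sum_{B_n}f,\qquad F:=\frac{\Omega(n)f(0)}{V(n)}.
\]
By \eqref{eq:IW} and \eqref{eq:exit},
\begin{equation}\label{eq:mass}
\Sigma\asymp V(n)\sum_{y\in B_n}V(\delta(y))\nu(y),\qquad\sum_{w\in B_n:\,\delta(w)\le R}f(w)\lesssim\frac{V(R)}{V(n)}\,\Sigma\quad(R\ge1).
\end{equation}

\emph{Step 1. We prove the lower bound in \eqref{eq:centre}, and that $\Sigma/V(n)\lesssim F$.} Suppose first that some $s\in[n_0,n_1]$ is flat. By Proposition \ref{prop:flat} and Lemma \ref{lm:H},
\begin{equation}\label{eq:case1}
J_s*f\asymp h(n)f(0)\ \text{ on }B_n,\qquad\sum_{B_{2n}}f\lesssim\Omega(n)f(0).
\end{equation}
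Lemma \ref{lm:split}(b) and \eqref{eq:exit} then give $f(x)\gtrsim V(\delta)V(n)h(n)f(0)$. Both claims follow.

If there is no such $s$, then $\alpha>\eps$ on $[n_0,n_1]$, and therefore
\begin{equation}\label{eq:case2}
V(n_0)\le\theta V(n).
\end{equation}
For small $\theta$, \eqref{eq:exit} and \eqref{eq:mass} show that $B_{n-n_0}$ carries at least half of $\Sigma$ and at least half of $\sum_wG_{B_n}(x,w)=\E_x\tau_{B_n}$. On $B_{n-n_0}$ we have $f\asymp f(0)$. Hence $\Sigma\lesssim n^df(0)\lesssim\Omega(n)f(0)$. Moreover, the walk from $x$ hits $B_{n-n_0}$ before leaving $B_n$ with probability at least $\E_x\tau_{B_n}/(2\max_y\E_y\tau_{B_n})\asymp V(\delta)/V(n)$. This gives the lower bound.

\emph{Step 2. For $y\in B_n$ with $s:=\delta(y)/(2N)\ge1$, we have}
\begin{equation}\label{eq:crude}
\cM_sf(y)\lesssim FV(s)s^{-d}.
\end{equation}
By \eqref{eq:mass} and Step 1, $\sum_{B(y,R)\cap B_n}f\lesssim FV(R)$ for $R\ge s$. With \eqref{eq:dyadic}, this bounds the contribution of the points of $B_n$. For the other points, Lemma \ref{lm:J}(b) and \eqref{eq:mass} give
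\[
\frac1{h(s)}\sum_{z\notin B_n}J_s^*(z-y)f(z)\lesssim\frac{s^{-d}}{h(s)}\sum_{w\in B(y,Ns)}\nu(w)\lesssim\frac{s^{-d}F}{h(s)V(s)}.
\]
This proves \eqref{eq:crude}.

\emph{Step 3. Passing to a larger scale.} We must show that $f(x)\lesssim FV(\delta)/\Omega(\delta)$. If $\Omega(\delta)\lesssim\delta^d$, this follows from Lemma \ref{lm:MV} and \eqref{eq:crude}. Put $r:=\delta/M$ and $N':=10d^2$. By Lemma \ref{lm:H}(a), we may therefore assume that all scales in $[r,\delta]$ are flat and that $(N'\delta)^d\le\theta_0\Omega(r)$.

Let $\rho$ be the largest number in $[\delta,n_0]$ such that all scales in $[r,\rho]$ are flat and $(N'\rho)^d\le\theta_0\Omega(r)$. By Lemma \ref{lm:H}(d) and \eqref{eq:h},
\begin{equation}\label{eq:rho}
\PP(|X_1|>N'\rho)\gtrsim h(r),\qquad h(\rho)\asymp h(r)\asymp h(\delta),
\end{equation}
with constants independent of $\theta$. By Proposition \ref{prop:flat}, $f(x)\lesssim J_r*f(x)/h(r)$.

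Suppose that $\rho=n_0$. Then \eqref{eq:case1} holds with $s=\rho$, and $V(\delta)\asymp V(n)$. Since $J_r\le(j(r)/j(\rho))J_\rho$, we get $f(x)\lesssim\Omega(n)f(0)/\Omega(\delta)$, as required.

Suppose that $\rho<n_0$. Then either $(N'\rho)^d=\theta_0\Omega(r)$ or $\alpha(\rho)=\eps$. In the second case $\Omega(r)\lesssim h(\rho)/j(\rho)\lesssim\rho^d$ by (H2). So in both cases $\Omega(\delta)\lesssim\rho^d$. Choose $y\in B_n$ with $\rho\le\delta(y)\le2\rho$ and $|y-x|\le2\rho$, and put $s:=\delta(y)/(2N)$. For $|w-x|\ge4d\rho$, Lemma \ref{lm:H}(b) at the flat scale $\rho$ gives $J_r(w-x)\lesssim J(w-y)$. Hence
\[
f(x)\lesssim\frac1{\Omega(\delta)}\sum_{B(x,4d\rho)}f+\cM_sf(y).
\]
By \eqref{eq:crude} and \eqref{eq:rho}, the last term is at most $CFV(\delta)/\Omega(\delta)$. It remains to show that
\begin{equation}\label{eq:last}
\sum_{B(x,4d\rho)}f\lesssim FV(\rho).
\end{equation}

\emph{Step 4. Proof of \eqref{eq:last}.} The points of $B_n$ are covered by \eqref{eq:mass}. If $V(\rho)>\theta V(n)$, then \eqref{eq:case2} fails. So \eqref{eq:case1} holds, and it implies \eqref{eq:last}.

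Let $V(\rho)\le\theta V(n)$. Then $\PP(|X_1|>n/d)\lesssim h(n)\le\theta^2h(\rho)$. For small $\theta$, \eqref{eq:rho} gives
\[
\PP(N'\rho<|X_1|\le n/d)\gtrsim h(\rho).
\]
Let $z\in B(x,4d\rho)\setminus B_n$ and $N'\rho<|w|\le n/d$. By \eqref{eq:orbit}, there is $w'\in\W w$ with $w'\cdot z\le-|w||z|/d$. Then $|z+w'|^2\le|z|^2-|w||z|/d$, and so
\[
|z+w'|\le|z|-\frac{|w|}{2d}\le n-\rho.
\]
Since $J$ is $\W$-invariant, it follows that $\sum_{y\in B_n}V(\delta(y))J(z-y)\gtrsim V(\rho)h(\rho)=1/V(\rho)$. Multiply by $f(z)$, sum over $z$, and use \eqref{eq:mass} and Step 1. This gives $\sum_{B(x,4d\rho)\setminus B_n}f\lesssim FV(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(ii)]
Put $\rho:=|x_1-x_2|+\delta_1+\delta_2$.

\emph{Upper bound.} We may assume that $\delta_1,\delta_2\ge2\sqrt d$. If $\rho\ge n/10$, apply \eqref{eq:centre} at $x_1$ and at $x_2$. Otherwise let $y_i$ be a lattice point nearest to $x_i-\rho\hat x_i$. The ball $B(y_i,\rho+\delta_i/2)$ lies in $B_n$, and $x_i$ lies in it at distance comparable to $\delta_i$ from its boundary. Applying \eqref{eq:centre} in these two balls gives
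\[
f(x_1)\lesssim\frac{V(\delta_1)\,\Omega(\rho)}{V(\rho)\,\Omega(\delta_1)}f(y_1),\qquad f(x_2)\gtrsim\frac{V(\delta_2)}{V(\rho)}f(y_2).
\]
Since $\delta(y_i)\ge\rho$ and $|y_1-y_2|\lesssim\rho$, a Harnack chain gives $f(y_1)\asymp f(y_2)$.

\emph{Lower bound.} Let $L:=1+2\sqrt d$ and $\HH_2:=\{y\cdot\hat x_2\le n\}$. Suppose that $|x_1-x_2|<4LM\delta_1$. Then $\rho\asymp\delta_1$. The function $u$ associated with $\HH_2$ is harmonic in $B_n$, and $u(x_1)/u(x_2)\gtrsim V(\delta_1)/V(\delta_2)$ by Lemma \ref{lm:half}(a). This is the required bound.

Suppose now that $|x_1-x_2|\ge4LM\delta_1$, so that $\rho\asymp|x_1-x_2|$. Choose $z\notin B_n$ with $\delta_1\le|z-x_1|<L\delta_1$. Put
\[
D:=B_n\cup B(x_1,2L\delta_1),\qquad f:=G_D(z,\cdot).
\]
Then $f$ is harmonic in $B_n$. If $\delta_1$ is flat we use Lemma \ref{lm:Green}(a) and (H1), and otherwise Lemma \ref{lm:Green}(b). In both cases
\[
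f(x_1)\gtrsim V(\delta_1)^2/\Omega(\delta_1).
\]
Put $r:=|x_1-x_2|/(4M)$. The set $D$ lies in the half-space $\{y\cdot\hat x_1\le n+2L\delta_1\}$. In this half-space $z$ has depth at most $C\delta_1$, and for $R\ge r$ the points of $B(x_2,R)$ have depth at most $CR$. So Lemma \ref{lm:half}(a) gives $\sum_{B(x_2,R)}f\lesssim V(\delta_1)V(R)$ for $R\ge r$.

The ball $B(x_2,2Mr)$ does not meet $B(x_1,2L\delta_1)$. In it, $f$ is therefore subharmonic and vanishes off $\HH_2$. Lemma \ref{lm:decay} gives $f(x_2)\lesssim V(\delta_1)V(\delta_2)/\Omega(\rho)$. Dividing the two estimates finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Assume (H), and let $n\ge1$, $0<\delta\le n/2$ and $\bar\delta:=\delta\vee1$. We claim that
\begin{equation}\label{eq:Hnd}
\max_{x_1,x_2\in B_{n-\delta}}H_n(x_1,x_2)\asymp\Omega(n)/\Omega(\bar\delta).
\end{equation}
For the lower bound, apply \eqref{eq:main} with $x_1=-x_2=ke_1$, where $k$ is the largest integer less than $n-\delta$.

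For the upper bound it suffices to check \eqref{eq:centre}, with $\bar\delta$ in place of $\delta(x)$, for all $x\in B_{n-\delta}$. We may assume $n\ge2$. If $|x|\ge n/2$, apply Proposition \ref{prop:centre} in the ball $B_{|x|+\delta}$. If $|x|<n/2$, then $f(x)\asymp f(0)$. In this case it is enough to know that $V(\bar\delta)\Omega(n)\gtrsim V(n)\Omega(\bar\delta)$, which is \eqref{eq:centre} for $f\equiv1$ at the point $ke_1$. This proves \eqref{eq:Hnd}.

In particular, $\Omega(s)\lesssim\Omega(s')$ for $s\le s'$. Taking $\delta=(1-a)n$ in \eqref{eq:Hnd} and using Lemma \ref{lm:H}(a), we obtain \eqref{eq:ca}. The choice $r=1$ there gives $c_a\gtrsim\Omega(1/(1-a))\gtrsim(1-a)^{-d}$. If (H) fails, then $c_a=\infty$ and this bound is trivial.

Next, \eqref{eq:LS} is equivalent to $\inf\alpha>0$. One direction follows by integration. For the other, \eqref{eq:LS} gives $L$ with $\phi(L\lambda)\ge2\phi(\lambda)$ for $\lambda\le1/L$. Concavity then gives $\phi(\lambda)\le\phi(L\lambda)-\phi(\lambda)\le L\lambda\phi'(\lambda)$.

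If $\inf\alpha>0$, then (H) holds trivially with any $\eps<\inf\alpha$. In this case $\Omega(r)=r^d$, so $c_a\asymp(1-a)^{-d}$. Conversely, suppose that $c_a\lesssim(1-a)^{-d}$. Then (H) holds and $\Omega(r)\lesssim r^d$. So $r^dj(r)\gtrsim h(r)$ at all flat scales, and \eqref{eq:K} shows that $\inf\alpha>0$.
\end{proof}

\begin{REM}\label{rem:ex}
Suppose that $\alpha(r)\to0$, that is, $\phi$ is slowly varying at zero. Then (H) reduces to $j(2r)\gtrsim j(r)$, and $\Omega\asymp h/j$. In the following examples $b=0$ and $c$ is a normalizing constant. We compute $j$ from the standard bounds $q_t(x)\le C_mt^{-d/2}(1+|x|^2/t)^{-m}$ for $t\ge1$ and any $m$, and $q_t(x)\asymp t^{-d/2}$ for $t\ge|x|^2\vee1$.

(a) Let $\mu(dt)=ct^{-1}(\log t)^{-2}dt$ on $(2,\infty)$. Then $h(r)\asymp\alpha(r)\asymp1/\log(1+r)$ and $j(r)\asymp r^{-d}\log^{-2}(1+r)$. Hence
\[
c_a\asymp(1-a)^{-d}\log\frac1{1-a}.
\]

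(b) Let $r_k=2^{k^2}$ and $\mu=c\sum_{k\ge1}k^{-2}\,\mathrm{Law}(r_k^2Q)$, where $\PP(Q>t)=t^{-\sigma}$ for $t\ge1$, and $\sigma>0$. On $[r_k,r_{k+1}]$ we have $h\asymp1/k$ and $\alpha\lesssim1/k$. Moreover,
\[
j(r)\asymp\sum_kk^{-2}r_k^{-d}(1+r/r_k)^{-d-2\sigma}.
\]
So $\Omega(Rr)/\Omega(r)\lesssim R^{d+2\sigma}$ for $R\ge1$. This order is attained at $r=r_k$ for large $k$, where the $k$-th term dominates. Hence $c_a\asymp(1-a)^{-d-2\sigma}$.

(c) Take $Q\equiv1$ in (b). Again $\alpha\to0$. For each fixed $R$, the local limit theorem gives $j(2Rr_k)/j(Rr_k)\to e^{-3dR^2/2}$ as $k\to\infty$. So (H) fails, and $c_a=\infty$ for all $a$.
\end{REM}

\begin{thebibliography}{99}
\bibitem{Ba17} M. T. Barlow, \emph{Random Walks and Heat Kernels on Graphs}, Cambridge University Press, 2017.
\bibitem{BS12} A. Bendikov and L. Saloff-Coste, Random walks on groups and discrete subordination, \emph{Math. Nachr.} 285 (2012), 580--605.
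\bibitem{BD94} J. Bertoin and R. A. Doney, On conditioning a random walk to stay nonnegative, \emph{Ann. Probab.} 22 (1994), 2152--2167.
\bibitem{BGR15} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes, \emph{Probab. Theory Related Fields} 162 (2015), 155--198.
\bibitem{BKK15} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps, \emph{Trans. Amer. Math. Soc.} 367 (2015), 477--517.
\bibitem{CS} W. Cygan and S. \v{S}ebek, Transition probability estimates for subordinate random walks, arXiv:1812.03471.
\bibitem{Fe71} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Gr14} T. Grzywny, On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes, \emph{Potential Anal.} 41 (2014), 1--29.
\bibitem{GK18} T. Grzywny and M. Kwa\'snicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes, \emph{Stochastic Process. Appl.} 128 (2018), 1--38.
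\bibitem{GR12} T. Grzywny and M. Ryznar, Potential theory of one-dimensional geometric stable processes, arXiv:1107.0745.
\bibitem{GT} T. Grzywny and B. Trojan, Subordinated Markov processes: sharp estimates for heat kernels and Green functions, arXiv:2110.01201.
\bibitem{KM12} P. Kim and A. Mimica, Harnack inequalities for subordinate Brownian motions, \emph{Electron. J. Probab.} 17 (2012), no. 37.
\bibitem{KM14} P. Kim and A. Mimica, Green function estimates for subordinate Brownian motions: stable and beyond, arXiv:1208.5112.
\bibitem{KSV12} P. Kim, R. Song and Z. Vondra\v{c}ek, Two-sided Green function estimates for killed subordinate Brownian motions, arXiv:1007.5455.
\bibitem{Ma25} J. Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes, arXiv:2511.08956.
\bibitem{MM} J. Malmquist and M. Murugan, Counterexamples to elliptic Harnack inequality for isotropic unimodal L\'evy processes, arXiv:2209.09778.
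\bibitem{MS19} A. Mimica and S. \v{S}ebek, Harnack inequality for subordinate random walks, \emph{J. Theoret. Probab.} 32 (2019), 737--764; arXiv:1701.07690.
\bibitem{Pr81} W. E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981), 948--956.
\bibitem{SV03} R. Song and Z. Vondra\v{c}ek, Potential theory of subordinate killed Brownian motion in a domain, \emph{Probab. Theory Related Fields} 125 (2003), 578--592.
\end{thebibliography}

\end{document}
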